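# Parabolic induction and the Harish-Chandra bimodule: flatness from finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginzburg proved that parabolic induction of $\mathcal D$-modules from a maximal torus is given by tensoring with the bimodule $\mathcal D(G)/\mathcal D(G)\operatorname{ad}\mathfrak g$, and that this bimodule is simple and flat over $\mathcal D(T)^W$. We give a short proof of the whole theorem. It rests on one elementary lemma: a bimodule that is noetherian on the left, with $\mathcal D(T)$ acting on the right, is automatically flat over $\mathcal D(T)$. The same lemma reduces the rest of the theorem to the regular semisimple locus. No characteristic varieties are needed.

## 1. Introduction

### Setting

We keep the setting of [Gi]. Let $G$ be a connected, simply connected complex semisimple group, with maximal torus and Borel subgroup $T\subset B$, and Weyl group $W$. Put
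$$\delta=\prod_{\alpha>0}(e^{-\alpha}-1),\qquad T_r=\{\delta\ne0\},\qquad S=\mathbb C[T_r],\qquad Z=\mathbb C[G]^G=\mathbb C[T]^W,$$
$$R=\mathcal D(G),\qquad D=\mathcal D(T),\qquad D_r=\mathcal D(T_r),\qquad A=D^W,\qquad N=R/R\operatorname{ad}\mathfrak g .$$
Here $W$ acts on $D$ and $D_r$ by the dot action, which is the usual action transported by $u\mapsto e^{-\rho}ue^{\rho}$. It agrees with the usual action on functions. Unadorned tensor products are over $\mathbb C$, and $\mathbb C$ acts centrally on all bimodules.

Harish-Chandra's radial part homomorphism $r:R^G\to A$ is the identity on $Z$ and satisfies
$$r(u)(\delta f)=\delta\,u(f)\qquad(u\in R^G,\ f\in Z).\tag{1}$$
By the theorem of Levasseur and Stafford ([LS1, LS2], in the form stated in [Gi, §1.1]), it induces an isomorphism $N^G\cong A$. This is how $N$ becomes an $(R,A)$-bimodule:
$$\bar u\cdot r(v)=\overline{uv}\qquad(u\in R,\ v\in R^G).$$
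That theorem is needed to state the result, and we use it for nothing else (see Remark 2).

Finally, let $\widetilde G$ be the variety of pairs $(B',g)$, where $B'$ is a Borel subgroup and $g\in B'$. The projection $p:\widetilde G\to G$ is proper. The map $q:\widetilde G\to T$, $(B',g)\mapsto g \bmod [B',B']$, is smooth. As in [Gi], $q^*$ is the unshifted pullback and $\int_p$ is the direct image of $\mathcal D$-modules.

**Theorem** (Ginzburg).

(i) *There is an isomorphism, functorial in $\mathcal F\in D^b_{\rm coh}(\mathcal D_T)$,*
$$\mathrm R\Gamma\Big(G,\int_p q^*\mathcal F\Big)\;\cong\;N\otimes^L_A\mathrm R\Gamma(T,\mathcal F).$$

(ii) *The $(R,A)$-bimodule $N$ is simple, and it is flat as a right $A$-module. Hence $\int_pq^*$ is t-exact.*

### Previous work

Kashiwara [Ka] proved that $N$ is flat over the centre of $U\mathfrak g$, and [LS2] contains a Lie algebra analogue. Exactness of parabolic induction, for all parabolic subgroups, is due to Gunningham [Gu] for Lie algebras and to Bezrukavnikov and Yom Din [BY] for groups. The latter proof uses second adjointness and Raskin's theory of holonomic defect.

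The only proof of the full theorem that I know is Ginzburg's [Gi]. Following Hotta and Kashiwara [HK], it first identifies $\int_{p\times q}\mathcal O_{\widetilde G}$ with $N\otimes_AD$. This step uses the irreducibility and generic reducedness of the isospectral commuting scheme, estimates for characteristic cycles, and a global section constructed from a Jacobian calculation. Flatness is then proved in two further steps: a non-characteristic restriction argument, and an exactness lemma for direct images of non-holonomic modules whose support is finite over the base.

### What is new

We replace all of these ingredients by one statement.

**Lemma 1.** *Let $E$ be any $\mathbb C$-algebra, and let $M$ be an $(E,D)$-bimodule that is noetherian as a left $E$-module. Then $M$ is flat as a right $D$-module.*

I have not found this lemma in the literature. The weaker conclusion that $M$ is torsion-free is classical. Torsion arguments with bimodules over simple rings are used in this subject in [LS1, LS2, BNS], and a uniqueness argument related to our Corollary 2 appears in [GGS]. The last step in the proof of Lemma 1 is the computation familiar from Kashiwara's equivalence. Lemma 3 is standard (cf. [Mo]), and the calculation on the regular locus goes back to Harish-Chandra and [HK]. We prove both.

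Beyond textbook facts about algebraic groups and $\mathcal D$-modules, the proof uses only the coherence theorem [HTT, Theorem 2.5.1]: *direct image along a proper morphism of smooth varieties preserves $D^b_{\rm coh}$.*

## 2. Flatness from finiteness

*Proof of Lemma 1.* Write $\mathbb C[T]=\mathbb C[t_1^{\pm1},\dots,t_n^{\pm1}]$ and $\partial_i=\partial/\partial t_i$. Put
$$(x_1,\dots,x_{2n})=(t_1,\dots,t_n,\partial_1,\dots,\partial_n),\qquad (y_1,\dots,y_{2n})=(\partial_1,\dots,\partial_n,-t_1,\dots,-t_n).$$
For a left $D$-module $F$, define $E$-linear operators on $M\otimes F$ by
$$z_i(m\otimes f)=mx_i\otimes f-m\otimes x_if,\qquad \eta_i(m\otimes f)=my_i\otimes f .$$
The $z_i$ commute with each other, because the $[x_i,x_j]$ are scalars. Also $[z_j,\eta_i]$ is the scalar $[y_i,x_j]$, which is $1$ for $i=j$ and $0$ otherwise.

The Koszul complex of $z_1,\dots,z_{2n}$ on $M\otimes F$ computes $\operatorname{Tor}^D_\bullet(M,F)$. We recall why. For $M=F=D$, its associated graded for the order filtration is the Koszul resolution of the diagonal in $T^*T\times T^*T$. So in that case it is a resolution of $D$ by free bimodules. Applying $-\otimes_DF$ gives a free resolution of $F$, and applying $M\otimes_D-$ to this resolution gives our complex.

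It therefore suffices to show, for each $i$, that $z=z_i$ is injective on
$$V=(M\otimes F)\Big/\sum_{j<i}z_j(M\otimes F).$$
The operator $\eta=\eta_i$ also acts on $V$, and $[z,\eta]=1$.

Let $v\in V$ with $zv=0$. Then $v$ lies in the image of $M\otimes F_0$ for some finite-dimensional subspace $F_0\subset F$. This image is a noetherian $E$-module and is stable under $\eta$. Hence for some $k$ there is a relation
$$\eta^kv=\sum_{j<k}c_j\,\eta^jv,\qquad c_j\in E .$$
Apply $z^k$. Since $z\eta^jv=j\eta^{j-1}v$, we obtain $k!\,v=0$. ∎

Call a bimodule *finite* if it is finitely generated as a left $R$-module. Since $R$ is noetherian, every finite $(R,D)$-bimodule $M$ is flat over $D$. Write $M_r=M\otimes_DD_r$. As $D_r=\bigcup_kD\delta^{-k}$, every element of $M_r$ has the form $m\otimes\delta^{-k}$.

**Corollary 2.** *Let $M,M'$ be finite $(R,D)$-bimodules. If $M_r\cong M'_r$ as bimodules, then $M\cong M'$. In particular, $M_r=0$ implies $M=0$.*

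*Proof.* By flatness, $M\subset M_r$ and $M'\subset M'_r$. Identify $M_r$ with $M'_r$. The bimodule $(M+M')/M$ is finite, hence flat, so right multiplication by $\delta$ is injective on it. But each of its elements is killed by a power of $\delta$. Thus $M'\subset M$, and by symmetry $M'=M$. ∎

## 3. Passing to $W$-invariants

Since $G$ is simply connected, the centralizer of any $t\in T_r$ is $T$ [St]. In particular $W$ acts freely on $T_r$.

**Lemma 3.** *We have $D_r=A\cdot S$. Moreover, $D$ is a finitely generated projective $A$-module on either side.*

*Proof.* Put $\operatorname{tr}(x)=\sum_{w\in W}w(x)$. Suppose that finitely many elements $a_i,b_i\in D_r$ satisfy
$$\sum_i a_ib_i=1,\qquad \sum_i a_i\,w(b_i)=0\quad(w\neq1).\tag{2}$$
Expanding the traces gives, for all $x\in D_r$,
$$x=\sum_i a_i\operatorname{tr}(b_ix)=\sum_i\operatorname{tr}(xa_i)\,b_i.\tag{3}$$

The graphs of the elements of $W$ are disjoint in the affine variety $T_r\times T_r$. So some function $\sum a_i\otimes b_i\in S\otimes S$ is $1$ on the diagonal and $0$ on the other graphs. This solves (2) in $S$, and (3) gives $D_r=D_r^W\cdot S$. Let $d\in Z$ be the product of $e^\alpha-1$ over all roots. Then $D_r^W=\bigcup_kAd^{-k}$, so $D_r=A\cdot S$.

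Now consider all sums $\sum a_ib_i$, where $a_i,b_i\in D$ satisfy the second condition in (2). These sums form a two-sided ideal of $D$. Clearing denominators in the solution just found shows that this ideal contains a power of $d$. Since $D$ is simple, (2) has a solution in $D$. Then (3) gives finite dual bases for $D$ over $A$ on both sides. ∎

**Corollary 4.** *If $L$ is a finite $(R,A)$-bimodule, then $L\otimes_AD$ is finite and $L$ is flat over $A$.*

*Proof.* By Lemma 3, $L\otimes_AD$ is finite. It is therefore flat over $D$ by Lemma 1, and hence flat over $A$ by Lemma 3. The projection $|W|^{-1}\operatorname{tr}:D\to A$ makes $L$ a direct summand of it as a right $A$-module. ∎

Since $N$ is a cyclic $R$-module, **this already proves that $N$ is flat over $A$.**

## 4. The regular locus

Let $Y=q^{-1}(T_r)$. We have the classical isomorphisms
$$G/T\times T_r\;\xrightarrow{\ \sim\ }\;Y\;\xrightarrow[(p,q)]{\ \sim\ }\;G\times_{T/W}T_r ,$$
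where the first map is $(gT,t)\mapsto(gBg^{-1},gtg^{-1})$. Indeed, both maps are bijective, by the Jordan decomposition and the description of centralizers above, and all three varieties are smooth.

Thus $Y$ is affine, $\mathbb C[Y]=\mathbb C[G]\otimes_ZS$, and $p|_Y$ is étale. Differential operators lift along $p|_Y$, and multiplication is an isomorphism
$$R\otimes_ZS=R\otimes_{\mathbb C[G]}\mathbb C[Y]\;\xrightarrow{\ \sim\ }\;\mathcal D(Y)=\mathcal D(G/T)\otimes D_r.\tag{4}$$
Since $T_r\to T/W$ is étale, local coordinates on $T_r$ can be chosen from $Z$. Consequently,
$$\text{an element of }D_r\text{ that annihilates }Z\text{ is zero.}\tag{5}$$

Define
$$P=\Gamma(Y,q^*\mathcal D_{T_r})=\mathbb C[G/T]\otimes D_r,\qquad \xi=1\otimes1\in P.$$
This is a $(\mathcal D(Y),D_r)$-bimodule, and so an $(R,D_r)$-bimodule.

**Lemma 5.** *We have $P=R\,\xi\,S$, and $N\otimes_AD_r\cong P$ as $(R,D_r)$-bimodules.*

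*Proof.* The vector fields $\operatorname{ad}\mathfrak g$ lift to those of the $G$-action on the factor $G/T$. These span the tangent bundle of $G/T$ and commute with $S$. Hence $P=\mathcal D(Y)/\mathcal D(Y)\operatorname{ad}\mathfrak g$, and (4) induces a bijection
$$N\otimes_ZS\xrightarrow{\ \sim\ }P,\qquad \bar u\otimes s\mapsto u\xi s.\tag{6}$$

Let $u\in R^G$. Then $u\xi$ is killed by $\operatorname{ad}\mathfrak g$, so $u\xi=\xi u_0$ for some $u_0\in D_r$. This means that $u-u_0\in\mathcal D(Y)\operatorname{ad}\mathfrak g$, so $u$ and $u_0$ agree on $Z$. By (1) and (5), $u_0=\delta^{-1}r(u)\delta$. Therefore
$$u\,\xi\delta^{-1}=\xi\delta^{-1}\,r(u),$$
and we get a well-defined bimodule map
$$\varphi:N\otimes_AD_r\to P,\qquad \bar u\otimes b\mapsto u\,\xi\,\delta^{-1}b .$$
The natural map $N\otimes_ZS\to N\otimes_AD_r$ is onto by Lemma 3. Its composite with $\varphi$ is bijective by (6), since $\delta$ is a unit in $S$. So $\varphi$ is bijective. ∎

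## 5. Proof of the theorem

### Part (i) and exactness

As $T$ is affine, we identify $D$-modules with quasi-coherent $\mathcal D_T$-modules. For a bounded complex $F$ of $D$-modules, put $\Phi(F)=\mathrm R\Gamma(G,\int_pq^*F)$.

*Step 1: $\Phi$ is a tensor product.* Put
$$\mathcal B=\mathcal D_{G\leftarrow\widetilde G}\otimes^L_{\mathcal D_{\widetilde G}}q^*\mathcal D_T,\qquad K=\mathrm R\Gamma(\widetilde G,\mathcal B)=\Phi(D).$$
Here $\mathcal B$ is a bounded complex of sheaves of $(R,D)$-bimodules, so $K$ lies in the bounded derived category of $(R,D)$-bimodules. Since $q^*F=q^*\mathcal D_T\otimes^L_DF$, the projection morphism is a natural map
$$K\otimes^L_DF\longrightarrow \mathrm R\Gamma(\widetilde G,\mathcal B\otimes^L_DF)=\Phi(F).\tag{7}$$
It is an isomorphism for free $F$, because cohomology on a noetherian space commutes with direct sums. It is therefore an isomorphism for projective $F$, and then for all bounded $F$, since $D$ has finite global dimension.

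*Step 2: each $H^i(K)$ is finite.* Since $q$ is smooth, $q^*\mathcal D_T$ is a quotient of $\mathcal D_{\widetilde G}$ and is coherent. Since $p$ is proper, $\int_pq^*\mathcal D_T$ has coherent cohomology. Now take global sections on the affine variety $G$.

*Step 3: localize.* Let $j:Y\to\widetilde G$ be the inclusion. It is an affine open embedding, and $q^*D_r=\int_j(q|_Y)^*\mathcal D_{T_r}$. Direct image along the étale map $p\circ j$ is the sheaf-theoretic direct image. As $Y$ is affine, it follows that
$$\Phi(D_r)=\mathrm R\Gamma(Y,q^*\mathcal D_{T_r})=P,$$
placed in degree $0$. Apply (7) to the flat $D$-module $F=D_r$. By naturality, the resulting isomorphism respects right multiplication by $D_r$. Together with Lemma 5, this gives
$$H^i(K)_r=0\quad(i\ne0),\qquad H^0(K)_r\cong P\cong(N\otimes_AD)_r .$$

*Step 4: conclude.* The bimodules $H^i(K)$ and $N\otimes_AD$ are finite, by Step 2 and Corollary 4. Corollary 2 gives $H^i(K)=0$ for $i\ne0$ and $H^0(K)\cong N\otimes_AD$. Hence
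$$K\cong N\otimes_AD\tag{8}$$
in the derived category of bimodules. Now $N\otimes_AD$ is flat over $D$, and $N$ is flat over $A$. So (7) gives natural isomorphisms
$$\Phi(F)\cong(N\otimes_AD)\otimes_DF=N\otimes_AF=N\otimes_A^LF .$$
This proves (i), even without a coherence assumption on $F$, and shows that $\int_pq^*$ is t-exact. The functor preserves coherence because $N\otimes_AD$ is finite.

### Simplicity

By Lemma 5, $N\neq0$. Let $N'\subset N$ be a nonzero sub-bimodule, and put $Q=N/N'$. Identify $N\otimes_AD_r$ with $P$, and let $P'\subset P$ be the image of $N'\otimes_AD_r$. By Corollary 4, both $N$ and $Q$ are flat over $A$. Therefore:

- $N$ embeds in $P$, so $P'\neq0$;
- $Q$ embeds in $Q\otimes_AD_r=P/P'$;
- $P/P'$ is flat, and hence torsion-free, over the domain $D_r$.

It suffices to find a nonzero $s\in S$ with $\xi s\in P'$. Torsion-freeness then gives $\xi\in P'$, so $P'=P$ by Lemma 5, and $Q=0$.

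Choose a nonzero $v=\sum c_i\otimes b_i\in P'$, with the $c_i\in\mathbb C[G/T]$ linearly independent and $\max_i\operatorname{ord}(b_i)$ as small as possible. For $f\in Z$, the element
$$fv-vf=\sum_i c_i\otimes[f,b_i]\in P'$$
has smaller order, so it is zero. Thus each $b_i$ commutes with $Z$. Then $b_i-b_i(1)$ annihilates $Z$, so $b_i\in S$ by (5). Hence $v\in\mathbb C[G/T]\otimes S=\mathbb C[Y]$.

So $I=P'\cap\mathbb C[Y]$ is nonzero. It is stable under $\mathbb C[G]$ on the left and $S$ on the right, so it is an ideal of $\mathbb C[Y]=\mathbb C[G]\otimes_ZS$. It is stable under $\operatorname{ad}\mathfrak g$, and hence under $G$. Its zero set is therefore $G/T\times C$ for a proper closed subset $C\subset T_r$. By the Nullstellensatz, $I$ contains $1\otimes s=\xi s$ for some nonzero $s\in S$. This completes the proof of the theorem. ∎

## 6. Remarks

**1.** Formula (8) is the bimodule form of the Hotta–Kashiwara theorem for groups [Gi, §2]. That theorem has thus been reproved here rather than assumed.

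**2.** The difficult half of the Levasseur–Stafford theorem is injectivity, and it does no work in the argument. Knowing only that $r$ is onto, replace $N$ by its quotient $\bar N=N\otimes_{R^G}A$. The proof of Lemma 5 applies to the maps $N\otimes_ZS\to\bar N\otimes_AD_r\to P$, and everything else is unchanged. This proves the whole theorem for $\bar N$. Injectivity says only that $\bar N=N$.

**3.** The proof of Lemma 1 works verbatim for the Weyl algebra $A_n$ over any field of characteristic zero. Take $M=E=A_n$, with the right action twisted by an endomorphism. This recovers the theorem of Lauritzen and Thomsen [LT] that endomorphisms of $A_n$ are flat, which they proved by reduction to positive characteristic.
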